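\documentclass[10pt,reqno]{amsart}
\usepackage[letterpaper,hmargin=1in,top=1in,bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Eo}{\mathbb E_{\rm o}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\bD}{\mathbf D}
\newcommand{\bS}{\mathbf S}
\newcommand{\bx}{\mathbf x}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sn}{\mathsf n}
\newcommand{\sh}{\mathsf h}
\newcommand{\uG}{\underline G}
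\newcommand{\HS}{_{\rm HS}}
\newcommand{\sums}{\sum_{i\ne j}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
\large\bf Berry--Esseen bound for linear eigenvalue statistics of Wigner matrices\\ under optimal moment and Sobolev conditions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{center}
\begin{minipage}{0.8\textwidth}\footnotesize
We consider the CLT for linear eigenvalue statistics of $N\times N$ real symmetric and complex Hermitian Wigner matrices. Suppose that the off-diagonal entries have six moments, the diagonal entries have four, and the test function lies in the Sobolev space $\mathrm H^s$ for some $s>2$. We prove that the distribution function is Gaussian up to an explicit term of order $N^{-1/2}$ and an error $O(N^{-1})$. Bao and He had obtained the rates $N^{-1/2+\varepsilon}$ and $N^{-1+\varepsilon}$ for $C^5$ functions and entries with moments of all orders. Both of our moment conditions are necessary, and the bound fails for $s=2$. We also find the optimal exponents beyond these thresholds: $(p-4)/2$ for entries with $p\in(4,6)$ moments, and $\frac23(s-1)$ for test functions with $s\in(1,5/2)$ derivatives in $L^1$.
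\end{minipage}
\end{center}

\vspace{1em}

\section{Introduction and main result}

For sums of independent random variables, the Berry--Esseen theorem gives the exact order of the error in the CLT, under a natural hypothesis: a finite third moment. We look for a statement of the same kind for the eigenvalues of Wigner matrices. Here there are two hypotheses to determine, the integrability of the entries and the regularity of the test function.

\begin{defn}[Wigner matrix]\label{def:W}
Let $h_d$ be a real random variable. Let $h_o$ be either real ($\beta=1$), or complex with $\E h_o^2=0$ ($\beta=2$). Their laws do not depend on $N$, and
\[
\E h_d=\E h_o=0,\qquad \E|h_o|^2=1,\qquad a_2:=\E h_d^2<\infty,\qquad m_4:=\E|h_o|^4<\infty .
\]
A \emph{Wigner matrix} is an $N\times N$ Hermitian matrix $H$ whose entries $H_{ij}$, $i\le j$, are independent, with $\sqrt NH_{ii}$ distributed as $h_d$ and $\sqrt NH_{ij}$, $i<j$, as $h_o$. We put $\theta:=\E h_o^2=2-\beta$.
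\end{defn}

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $H$. The linear eigenvalue statistic (LES) of a Borel function $f:\R\to\R$ is $\tr f(H)=\sum_if(\lambda_i)$. We write $\Delta(X,Y):=\sup_x|\PP(X\le x)-\PP(Y\le x)|$, and $Z$ for a standard Gaussian variable, with distribution function $\Phi$.

\subsection{Review of earlier work on the CLT and its rate}
The CLT for $\tr f(H)$ is proved in \cite{KKP,BY,LP}, and its regularity assumptions have been lowered in \cite{Shc,SW,LS}. Chatterjee \cite{Cha} obtained total variation bounds when the entries are smooth functions of Gaussian variables. For invariant ensembles, rates were given in \cite{LLW,BB}, and Angst, Herry, Malicet and Poly \cite{AHMP} reached the rate $N^{-1}$ for $\beta$-ensembles and smooth test functions. These methods rely on a density for the entries.

The work closest to ours is that of Bao and He \cite{BH}. They allow arbitrary entries with moments of all orders, and take $f\in C^5$. They bound the Kolmogorov--Smirnov distance by $N^{-1/2+\kappa}$ or by $N^{-1+\kappa}$, for any $\kappa>0$. Which rate applies depends on $\E h_d^3$ and on the first Chebyshev coefficient of $f$. Since then, the characteristic function has been expanded beyond the Gaussian term in \cite{LS,Lan}. Higher cumulants have been estimated for polynomials in \cite{BM} and for the trace of the resolvent in \cite{EK}. For sample covariance matrices, see \cite{CHBH}. To our knowledge, the following questions have remained open for general Wigner matrices.

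\smallskip
\textit{Question 1}: Which moments of the entries are needed for the rate $N^{-1}$, without the factor $N^\kappa$?

\textit{Question 2}: How many derivatives of $f$ are needed?

\textit{Question 3}: What is the rate when there are fewer moments, or fewer derivatives?

\subsection{Main result}
For $4<p\le6$ we consider the condition
\begin{equation}\tag{$\mathrm M_p$}
\E|h_o|^p+\E|h_d|^{p-2}<\infty .
\end{equation}
We put $L:=N^{-(p-4)/2}$, so that $L\geq N^{-1}$, with equality when $p=6$. Let $a_3:=\E h_d^3$ if $p\ge5$, and $a_3:=0$ otherwise. Let $\rho_{sc}$ be the semicircle density on $[-2,2]$, and let $c_k\equiv c_k^f:=\frac1\pi\int_{-\pi}^\pi f(2\cos t)\cos kt\,\dd t$. Define
\begin{align}
\mu_f&:=N\int f\rho_{sc}+\frac12\Big((a_2-1)c_2+(m_4-2)c_4+\theta\sum_{k\ge3}c_{2k}\Big)+\frac{a_3c_3}{2\sqrt N},\label{mu}\\
\sigma_f^2&:=\frac{m_4-1}2c_2^2+\frac1{2\beta}\sum_{k\ge3}kc_k^2 .\label{sigma}
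\end{align}
Following \cite{BH}, we fix $\gamma\in\R$ and study the shifted LES
\[
\cZ_{f,\gamma}:=\frac{\tr f(H)-\mu_f-\frac12\gamma c_1\tr H}{\sigma_{f,\gamma}},\qquad \sigma_{f,\gamma}^2:=\sigma_f^2+\frac{a_2b^2}4,\qquad b:=(1-\gamma)c_1 .
\]
Let $\mathcal X:=\one(a_3b\neq0)$. We measure the distance to a corrected Gaussian law:
\begin{equation}\label{PhiN}
\Delta_N^*(f):=\sup_x\big|\PP(\cZ_{f,\gamma}\le x)-\Phi_N(x)\big|,\qquad
\Phi_N:=\Phi+\frac{a_3}{\sqrt N}\Big(\frac{bc_2}{4\sigma_{f,\gamma}^2}\Phi''-\frac{b^3}{48\sigma_{f,\gamma}^3}\Phi'''\Big).
\end{equation}
If $\mathcal X=0$, then $\Delta_N^*(f)=\Delta(\cZ_{f,\gamma},Z)$.

We write $\mathrm H^s$ for the $L^2$ Sobolev space. We write $\mathrm B^s$ for the Besov space $B^s_{1,\infty}$, which contains the $L^1$ Sobolev space $W^{s,1}$. We say that $f$ belongs to such a space \emph{near $[-2,2]$} if it agrees with a continuous element of that space on a neighborhood of $[-2,2]$. Elsewhere $f$ is arbitrary.

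\begin{thm}\label{thm:main}
Assume $(\mathrm M_p)$ and $\sigma_f>0$.

{\rm(i)} If $f\in\mathrm H^s$ near $[-2,2]$ for some $s>2$, then $\Delta_N^*(f)\le CN^{-(p-4)/2}$. In particular, under $(\mathrm M_6)$,
\begin{equation}\label{BE}
\Delta(\cZ_{f,\gamma},Z)\le C\big(\mathcal XN^{-1/2}+N^{-1}\big).
\end{equation}

{\rm(ii)} If $p=6$ and $f\in\mathrm H^2$ near $[-2,2]$, then $\Delta_N^*(f)\le C_\kappa N^{-1+\kappa}$ for every $\kappa>0$.

{\rm(iii)} If $p=6$ and $f\in\mathrm B^s$ near $[-2,2]$ with $1<s<5/2$, then $\Delta_N^*(f)\le CN^{-\frac23(s-1)}$.

{\rm(iv)} Let $p=6$, and fix $g\in C_c^\infty(-1,1)$ and $\varepsilon>0$. Let $f(x)=g((x-E_0)/\ell)$, where $|E_0|\le2$, $N^{-1+\varepsilon}\le\ell\le1$ and $\sigma_f\ge\varepsilon$. Then, uniformly in $E_0$ and $\ell$,
\[
\Delta_N^*(f)\le\frac C{N\ell\sqrt{2-|E_0|+\ell}} .
\]
\end{thm}

\begin{rem}\label{rem:main}
(i) The bound \eqref{BE} is that of \cite[Theorem 1.2]{BH} with $\kappa=0$, under weaker assumptions on both $H$ and $f$. The original bound of \cite{BH} already holds for $f\in C^2$, by part (ii). If $\mathcal X=1$, then under the hypotheses of \eqref{BE} the quantity $\sqrt N\Delta(\cZ_{f,\gamma},Z)$ converges to a positive constant, which can be read from \eqref{PhiN}.

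(ii) Parts (i) and (ii) remain true if one adds to $f$ a continuous function in $\mathrm B^s$ (with $s>2$, respectively $s=2$) that is compactly supported in $(-2,2)$. Thus under $(\mathrm M_6)$ the rate is $N^{-1}$ for $\tr|H|^\alpha$ with $\alpha>1$, and $N^{-1+\kappa}$ for the trace norm.

(iii) We have $\sigma_f=0$ only if $f$ is linear on $[-2,2]$, or if it is quadratic there and $|h_o|=1$ almost surely.

(iv) The variance \eqref{sigma} is the one in \cite{BH}. As there, $\mu_f$ is the expansion of the mean up to an error $O(N^{-1})$. The formula for it in the arXiv version of \cite{BH} contains misprints, as the choices $f=1$ and $f=x$ show. We derive \eqref{mu} below.
\end{rem}

The companion result shows that the hypotheses and the exponents in parts (i)--(iii) are sharp. In all three examples $\Phi_N=\Phi$.

\begin{thm}\label{thm:lower}
{\rm(i)} Let $H$ be as in Definition \ref{def:W} with $m_4>1$, and let $f(x)=x^2$. If $\Delta(\cZ_{f,0},Z)=O(N^{-1})$, then $(\mathrm M_6)$ holds. If $\Delta(\cZ_{f,0},Z)=O(N^{-a})$ with $0<a<1$, then $\E|h_o|^p<\infty$ for all $p<4+2a$.

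{\rm(ii)} Assume $(\mathrm M_6)$. Let $1<s<5/2$ and $f(x)=x^4+(x-2)_+^{s-1}$. Near $[-2,2]$, this function belongs to $\mathrm B^s$, and to $\mathrm H^r$ for all $r<s-1/2$. For large $N$,
\[
\Delta(\cZ_{f,0},Z)\ge cN^{-\frac23(s-1)} .
\]

{\rm(iii)} Let $H$ be the GUE. There is $f\in\mathrm H^2$ near $[-2,2]$ with $\sigma_f>0$ and $\limsup_NN\Delta(\cZ_{f,0},Z)=\infty$.
\end{thm}

\begin{rem}
So \eqref{BE} holds on all of $\mathrm H^s$ exactly when $s>2$, and its version with the factor $N^\kappa$ holds exactly when $s\ge2$. When $m_4>1$, \eqref{BE} holds for all smooth $f$ exactly when $(\mathrm M_6)$ does.

Some questions remain. On the H\"older scale $C^r$ we prove \eqref{BE} for $r>2$ and disprove it for $r<3/2$, but we do not settle the range in between. We do not determine the optimal exponent when moments and derivatives are both lacking. Nor do we claim that Theorem \ref{thm:main} (iv) is optimal.
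\end{rem}

\subsection*{Organization}
Section \ref{s:strategy} explains the method, and Section \ref{s:pre} collects the tools. In Section \ref{s:main} we deduce Theorem \ref{thm:main} from two propositions, which are proved in Sections \ref{s:stein} and \ref{s:exp}. Section \ref{s:lower} contains the lower bounds. The appendices prove the local laws that we need.

\subsection*{Notations and conventions}
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$. The constant may depend on the laws of $h_o,h_d$ and on parameters that are declared fixed, but not on $N$, on matrix indices or on spectral parameters. We may and do assume that $N$ is large. The Hilbert--Schmidt norm is $\|\cdot\|\HS$, and $\uG:=N^{-1}\tr G$.

\section{Heuristics, proof strategy, and new ingredients}\label{s:strategy}

\textbf{The thresholds.} The statistic $\tr H^2$ is a sum of about $N^2/2$ independent variables. Their third moment is the sixth moment of $h_o$, and the diagonal adds a variance of order $\E h_d^4/N$. This explains $(\mathrm M_6)$. Next, $\lambda_1$ exceeds $2+N^{-2/3}$ with positive probability. A singularity $(x-2)_+^\alpha$ does not affect $\mu_f$ or $\sigma_f$, yet it shifts the LES by $N^{-2\alpha/3}$. The critical value $\alpha=3/2$ corresponds to two derivatives in $L^2$.

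\textbf{Conditioning on the diagonal.} Bao and He observed that the slow rate comes from the diagonal. We use this observation by proving a Berry--Esseen bound conditionally on the diagonal. The conditional mean is a sum of $N$ independent variables, and it produces the correction in \eqref{PhiN}.

\textbf{An approximate divergence.} The proof in \cite{BH} controls the characteristic function up to frequency $N^{1-\kappa}$, through cumulant expansions of high order. These consume both moments and derivatives. We use Stein's method instead. We write the conditionally centered LES as $\sum_eD_e$ plus a small error in $L^1$. Here $e$ runs over the off-diagonal entries, and $D_e$ has mean zero with respect to the entry $e$. This is a discrete form of the loop equation, which was used as a Stein identity for $\beta$-ensembles in \cite{LLW}.

We then apply the inequality for exchangeable pairs of Shao and Zhang \cite{SZ} and Zhang \cite{Zh}. Its error terms are again divergences. As in \cite{LPS,PS}, their variance is bounded by a Skorokhod-type inequality. For the Green function, this inequality reduces to the Ward identity, and it costs only two derivatives of $f$.

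\textbf{From eight moments to six.} A direct variance bound would require eight moments. The only term responsible is a sum of conditionally independent variables. We bound its contribution by a small multiple of the distance that we are estimating, and absorb it. This resembles Bolthausen's recursive argument \cite{Bol}.

\section{Preliminaries}\label{s:pre}

For $z\notin\R$ put $E:=\re z$, $\eta\equiv\eta_z:=|\im z|$ and $\omega:=(||E|-2|+\eta)^{1/2}$. Let $G:=(H-z)^{-1}$. Let $m$ be the Stieltjes transform of $\rho_{sc}$, so that $1+zm+m^2=0$, and let $u:=\uG-m$. For $|E|\le20$ and $\eta\le1$ we have the standard bounds
\begin{equation}\label{m}
\tfrac1{22}\le|m|\le1,\qquad |1-m^2|\asymp|z+2m|\asymp|z^2-4|^{1/2}\asymp\omega,\qquad 1-|m|\gtrsim\eta/\omega .
\end{equation}
The Ward identity states that $\|G\bx\|^2=\|G^*\bx\|^2=|\im G_{\bx\bx}|/\eta$, where $G_{\bx\bx}:=\bx^*G\bx$. By the Poisson kernel expansion, the Chebyshev coefficients of $x\mapsto(x-z)^{-1}$ are
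\begin{equation}\label{ck}
c_k(z)=\frac{2(-1)^km^{k+1}}{1-m^2},\qquad\text{and by \eqref{m},}\qquad \sum_k|c_k(z)|+\Big(\sum_kk|c_k(z)|^2\Big)^{1/2}\lesssim\frac1\eta .
\end{equation}

\subsection{Truncation}
The following truncation preserves the first two moments exactly.

\begin{lem}\label{lem:trunc}
Let $h$ be a real or complex random variable with $\E|h|^q\le C_0$, where $q>2$. For all large $\varrho$ there is a variable $\tilde h$, real if $h$ is, with the following properties. We have $|\tilde h|\le\varrho$; the expectations of $\tilde h,\tilde h^2,|\tilde h|^2$ equal those of $h,h^2,|h|^2$; and
\[
\E\big(|h|^k+|\tilde h|^k\big)\one(\tilde h\ne h)\lesssim\varrho^{k-q},\qquad 0\le k\le q .
\]
The constants depend only on $q$ and $C_0$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the union of $\{|h|>\varrho\}$ and an independent event of probability $18C_0\varrho^{-q}$. Then $\PP(\mathcal B)\lesssim\varrho^{-q}$, and $\E[|h|^2\mid\mathcal B]\le\varrho^2/18+\E|h|^2\le\varrho^2/9$. View $h$ as a vector in $\R^2$, with conditional mean $\mu$ and conditional covariance $\Sigma$ given $\mathcal B$. On $\mathcal B$ set $\tilde h:=\mu+\Sigma^{1/2}\epsilon$, where $\epsilon$ is an independent pair of random signs. Off $\mathcal B$ set $\tilde h:=h$. Then $|\tilde h|\le(1+\sqrt2)\varrho/3$ on $\mathcal B$, and the claims follow.
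\end{proof}

Assume $(\mathrm M_p)$, and fix $\delta\in(0,1/10)$ and a small $\epsilon_0\in(0,10^{-2})$. We apply the lemma to each entry of $\sqrt NH$, with $\varrho=\epsilon_0\sqrt N$. This changes $H$ with probability $O(L)$, which is harmless in all our upper bounds. \emph{Except in Section \ref{s:lower}, $H$ now denotes the truncated matrix.}

We call $e=\{i,j\}$ a \emph{bond} if $i\ne j$, and a \emph{loop} if $i=j$. Let $V_e$ be the matrix that agrees with $H$ at $(i,j)$ and $(j,i)$ and vanishes elsewhere. Put $h_e:=|H_{ij}|\le\epsilon_0$ and $d_i:=H_{ii}$. For a bond $e$ we have $\E(\sqrt Nh_e)^p\lesssim1$ and
\begin{equation}\label{mom}
\begin{gathered}
\E h_e^2=N^{-1},\qquad N^2\E h_e^4=m_4+O(L),\qquad N^2\E h_e^6\lesssim L,\\
N\E d_i^2=a_2,\qquad N\E d_i^3=a_3N^{-1/2}+O(L),\qquad N\E d_i^4\lesssim L .
\end{gathered}
\end{equation}
For $n\in\{1,2,4\}$ let
\[
\bD_n:=\{z:|E|\le5n,\ N^{-1+\delta}/n\le\eta\le n/4\}.
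\]
For $n=1,2$, the circle of radius $\eta/2$ around a point of $\bD_n$ lies in $\bD_{2n}$.

\begin{lem}\label{lem:Omega}
Fix $D>0$. If $\epsilon_0$ is small enough, there is $c>0$ such that the following event $\Omega$ has probability at least $1-N^{-D}$:
\[
\max_{i,j}|G_{ij}-m\delta_{ij}|\le10^{-2}\ \text{ and }\ |u|\le N^{-c}\ \text{ for all }z\in\bD_4,\qquad \max_i\sum_j|H_{ij}|^2\le3 .
\]
\end{lem}

The proof is in Appendix \ref{app:A}. We write $\|X\|_k:=(\E|X|^k\one_\Omega)^{1/k}$, and $X=O_k(Y)$ means $\|X\|_k\lesssim Y$. We only use moments of order at most $k_0:=2\lceil1/\delta\rceil$. Every random variable to which we apply an independence argument is deterministically bounded by a fixed power of $N$. We choose $D$ large in terms of $\delta$, and then $\epsilon_0$ as in the lemma. Then $\one_\Omega$ can be inserted or removed at a negligible cost, and we do so without comment.

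\subsection{Changing one entry}
Let $\E_e$ be the expectation over $V_e$, and $Q_e:=1-\E_e$. Let $\cov_e$ be the corresponding bilinear covariance. Put $G^e:=(H-V_e-z)^{-1}$. For a matrix $K$, let $[K]$ be its block indexed by $e$, and put $R:=[G^e]$. We identify $V_e$ with its block.

An \emph{admissible change} replaces one $V_e$ by a matrix of the same form with norm at most $\epsilon_0$. On $\Omega$, the resolvent identity shows that the entries of $G$ are still at most $2$ in modulus on $\bD_4$ after any two admissible changes. The squared row norms of $H$ are still at most $4$.

\begin{lem}\label{lem:one}
On $\Omega$, the following bounds hold for $H$, and for every matrix obtained from $H$ by one admissible change. The sums run over bonds and loops. For $z\in\bD_4$, any deterministic matrix $B$ and any indices $k,l$,
\begin{gather}
\sum_e\E_e|\tr V_eGB|^2\lesssim\frac{\|GB\|\HS^2}N,\qquad \sum_e\E_e|\tr(G-G^e)B|^2\lesssim\frac{\|GBG\|\HS^2}N,\label{dir}\\
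\sum_e\E_e|G_{kl}-G^e_{kl}|^2\lesssim\frac1{N\eta^2},\qquad\sum_e\E_e|G_{kl}-G^e_{kl}|^4\lesssim\frac L{N\eta^2}.\label{dir2}
\end{gather}
\end{lem}

\begin{proof}
Let $\hat G$ be the Green function after $V_e$ is replaced by $\hat V$, and let $\hat h:=\|\hat V\|$. The resolvent identity gives
\begin{equation}\label{block}
\begin{aligned}
[\hat GB]&=(1+R\hat V)^{-1}[G^eB]=(1+R\hat V)^{-1}(1+RV_e)[GB],\\
\tr(\hat G-G^e)B&=-\tr\hat V(1+R\hat V)^{-1}(1+RV_e)[GBG](1+V_eR).
\end{aligned}
\end{equation}
Let $K=GB$ or $K=GBG$, respectively. For a bond, $\hat V$ is off-diagonal, so $\tr\hat V\hat GB$ and $\tr(\hat G-G^e)B$ are bounded by a constant times
\[
\hat h\big(|K_{ij}|+|K_{ji}|\big)+\hat h(\hat h+h_e)\big(|K_{ii}|+|K_{jj}|\big).
\]
For a loop the bound is $\hat h|K_{ii}|$. We square, average over $\hat V$ using \eqref{mom}, and sum over $e$ using $\sum_j|H_{ij}|^2\le4$. This gives \eqref{dir}.

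For \eqref{dir2}, take $K_{ij}=G_{il}G_{kj}$. Then $|K_{ij}|\lesssim1$, and $\|K\|\HS^2\lesssim\eta^{-2}$ by the Ward identity. For the fourth power we also use $\E\hat h^8\lesssim LN^{-2}$ for bonds and $\E\hat h^4\lesssim L/N$ for loops.
\end{proof}

We need local laws in which no factor $N^\varepsilon$ is lost. They are proved in Appendix \ref{app:B}.

\begin{pro}\label{pro:LL}
For $z\in\bD_2$, deterministic $B$ and $i\ne j$,
\[
\|u\|_{k_0}\lesssim\frac1{N\eta},\qquad \|\tr B(G-m)\|_2\lesssim\frac{\|B\|\HS}{\sqrt N\eta},\qquad \|G_{ij}\|_4^2\lesssim\frac1{N\eta},\qquad\|G_{ii}-m\|_4^2\lesssim\frac L\eta .
\]
\end{pro}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

All four parts follow from one bound that is uniform in $f$. Let $\bS:=\{z:|E|\le5,\ 0<\eta\le1/4\}$. We consider real functions of the form
\begin{equation}\label{rep}
f(x)=\int_{\bS}\frac{\eta}{x-z}\,\nu(\dd z),
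\end{equation}
where $\nu$ is a finite complex measure. By symmetrization we may assume $\nu(\dd\bar z)=\overline{\nu(\dd z)}$. For a parameter $\eta_1\in[N^{-1+\delta},1/4]$ put
\begin{gather*}
I:=1+\int_{\eta\ge\eta_1}\frac{\dd|\nu|}\eta,\qquad J:=1+\int\frac{\dd|\nu|}{\omega+L^{1/3}},\\
\cE:=LIJ+\int\min\Big(1,\frac L{\eta\omega}\Big)\dd|\nu|+N^{2\delta}|\nu|\{\eta<\eta_1\}.
\end{gather*}

\begin{pro}\label{pro:unif}
Fix $A>0$. If $|\nu|(\bS)\le A$ and $\sigma_f\ge1/A$, then $\Delta_N^*(f)\lesssim\cE$, uniformly in $\nu$ and $\eta_1$.
\end{pro}

To separate the diagonal from the rest, define
\begin{gather*}
M_i\equiv M_i(z):=\frac1{d_i-z-m}=\frac m{1+md_i},\qquad \mathsf c(z):=m^3+(2-m_4)m^5-\frac{\theta m^7}{1-m^2},\\
\sn(z):=Nu-\frac{\sum_i(M_i-m)-\mathsf c(z)}{1-m^2}.
\end{gather*}
For a bond $e=\{i,j\}$ define
\begin{equation}\label{ab}
\begin{aligned}
\sa_e(z)&:=M_iH_{ij}G_{ji}+M_jH_{ji}G_{ij}=\tr\big(\mathrm{diag}(M_i,M_j)V_eR(1+V_eR)^{-1}\big),\\
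\sbb_e(z)&:=\log\det(1+V_eR).
\end{aligned}
\end{equation}
We use $\sbb_e$ only on $\Omega$, where $V_eR$ is small. Note that $\tr G-\tr G^e=-\partial_z\sbb_e$. In Sections \ref{s:main}--\ref{s:exp}, sums over $e$ run over bonds only.

The first step is a pair of expansions, proved in Section \ref{s:exp}.

\begin{pro}\label{pro:exp}
Let $z\in\bD_1$ and $w\in\bD_2$, and write $m=m(z)$, $\tilde m=m(w)$. Then
\begin{align}
(1-m^2)\,\sn(z)&=-\sum_eQ_e\sa_e(z)+O_1\Big(\frac L{\eta_z^2}\Big),\label{expA}\\
\sum_e\cov_e\big(\sa_e(z),\sbb_e(w)\big)&=\mathcal K(z,w)+O_1\Big(\frac L{\eta_z\eta_w}\Big),\label{expB}
\end{align}
where $\mathcal K(z,w):=m\big((m_4-1)(m\tilde m)^2+(1+\theta)\sum_{k\ge3}(m\tilde m)^k\big)$.
\end{pro}

The second step is the conditional Berry--Esseen bound, proved in Section \ref{s:stein}. Let $\Eo$ and $\PP_{\rm o}$ denote conditioning on the diagonal of $H$.

\begin{pro}\label{pro:cond}
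In the setting of Proposition \ref{pro:unif}, define the real random variables
\[
W:=\frac1{\sigma_f}\int_{\eta\ge\eta_1}\eta\,\sn(z)\,\dd\nu,\qquad\Delta_{\rm d}:=\sup_x|\PP_{\rm o}(W\le x)-\Phi(x)| .
\]
Then $\E\Delta_{\rm d}\lesssim\cE$.
\end{pro}

We shall also use the bounds
\begin{equation}\label{nsize}
\|\eta\,\sn\|_{k_0}\lesssim1\ \text{ on }\bD_1,\qquad\|\eta\,\sn\|_{k_0}\lesssim N^\delta\ \text{ on }\bS .
\end{equation}
To see them, note that $\sum_i(M_i-m)=-m^2\sum_id_i+O(\sum_id_i^2)$ has bounded moments by Rosenthal's inequality, and that $|\mathsf c|\lesssim1/\omega$. On $\bD_1$ the claim then follows from Proposition \ref{pro:LL}. Now let $0<\eta<\eta_0:=N^{-1+\delta}$. The spectral decomposition gives, on $\Omega$,
\[
|\tr G(E+\ii\eta)-\tr G(E+\ii\eta_0)|\le\frac{\eta_0}\eta\im\tr G(E+\ii\eta_0)\lesssim\frac{N^\delta}\eta .
\]

\begin{proof}[Proof of Proposition \ref{pro:unif}]
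\textit{Step 1.} By \eqref{ck},
\[
\frac{M_i-m}{1-m^2}=\frac12\sum_{k\ge1}c_k(z)d_i^k,\qquad-\frac{\mathsf c(z)}{1-m^2}=\frac12\Big(-c_2(z)+(m_4-2)c_4(z)+\theta\sum_{k\ge3}c_{2k}(z)\Big).
\]
We integrate against $\eta\,\dd\nu$, using $c_k^f=\int\eta\,c_k(z)\,\dd\nu$. With $\mathsf w(d):=\frac12(bd+\sum_{k\ge2}c_k^fd^k)$ this gives
\begin{equation}\label{dec}
\tr f(H)-\mu_f-\tfrac12\gamma c_1\tr H=\sum_i\mathsf w(d_i)-\frac{a_2c_2}2-\frac{a_3c_3}{2\sqrt N}+\int_\bS\eta\,\sn\,\dd\nu .
\end{equation}
Let $\mathsf s_i:=\mathsf w(d_i)-\E\mathsf w(d_i)$. By \eqref{mom}, the first three terms on the right equal $\sum_i\mathsf s_i+O(L)$. By \eqref{nsize} and Markov's inequality, the integral over $\{\eta<\eta_1\}$ is at most $N^{2\delta}|\nu|\{\eta<\eta_1\}$ in modulus, with probability $1-O(N^{-1})$. Hence
\[
\sigma_{f,\gamma}\cZ_{f,\gamma}=\sigma_fW+\sum_i\mathsf s_i+O(\cE)
\]
with probability $1-O(\cE)$. Since $\Phi_N$ is Lipschitz, the error term can be dropped. The $\mathsf s_i$ depend only on the diagonal. So by Proposition \ref{pro:cond} we may replace $W$ by an independent standard Gaussian $Z$, at a cost $O(\cE)$.

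\textit{Step 2.} Put $\mathsf v:=a_2b^2/4$. From \eqref{mom},
\[
N\E\mathsf s_1^2=\mathsf v+\frac{a_3bc_2}{2\sqrt N}+O(L),\qquad N\E\mathsf s_1^3=\frac{a_3b^3}{8\sqrt N}+O(L),\qquad N\E\mathsf s_1^4\lesssim L .
\]
Let $\mathsf p(t):=a_3\big(\frac14bc_2(\ii t)^2+\frac1{48}b^3(\ii t)^3\big)$. For all real $t$,
\[
\E\ee^{\ii t\mathsf s_1}=\ee^{-\mathsf vt^2/2N}+N^{-3/2}\mathsf p(t)+O\big(LN^{-1}(t^2+t^4)\big).
\]
For $|x|,|y|\le1$ we have $|x^N-y^N-N(x-y)y^{N-1}|\le N^2|x-y|^2$. Therefore
\[
\E\ee^{\ii t(\sigma_fZ+\sum_i\mathsf s_i)}=\ee^{-\sigma_{f,\gamma}^2t^2/2}\big(1+N^{-1/2}\mathsf p(t)\big)+O\big(L(t^2+t^8)\ee^{-\sigma_f^2t^2/2}\big).
\]
The main term is the Fourier--Stieltjes transform of $\Phi_N(\cdot/\sigma_{f,\gamma})$. Fourier inversion completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1: the measure $\nu$.} Let $f\in B^s_{q,\infty}$ be continuous and supported in $(-3,3)$, where $s>1$ and $q\in\{1,2\}$. Recall that $\mathrm H^s\subset B^s_{2,\infty}$. We use a pseudoanalytic extension, as in \cite{Dyn}. Take $\chi_0\in C_c^\infty(\R)$ equal to $1$ near $0$, and set
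\[
F(E+\ii y):=\frac1{2\pi}\int\hat f(k)\,\ee^{\ii k(E+\ii y)}\chi_0(yk)\,\dd k .
\]
Then $y\,\bar\partial F(\cdot+\ii y)$ is a Littlewood--Paley piece of $f$ at frequency $1/|y|$, so its $L^q$ norm is $O(|y|^s)$. At positive distance from the support of $f$, the function $F$ is $O(|y|^n)$ for every $n$.

Let $\tilde f$ be $F$ times a smooth cutoff that equals $1$ near the support of $f$ and is supported in $|E|<3$, $|y|<1/4$. The Cauchy--Pompeiu formula, applied first to mollifications of $f$, gives \eqref{rep} with $\nu=(\pi\eta)^{-1}\bar\partial\tilde f\,\dd^2z$. The density of $\nu$ satisfies
\begin{equation}\label{dens}
\Big\|\frac{\dd\nu}{\dd^2z}(\cdot\pm\ii\eta)\Big\|_{L^q(\dd E)}\lesssim\eta^{s-2}.
\end{equation}

\textit{Step 2: localization.} Let $\chi$ be smooth with $0\le\chi\le1$, equal to $1$ on $[-2,2]$ and supported in $(-2-\epsilon,2+\epsilon)$. Then $c_k^\chi=0$ for $k\ge1$, and \eqref{dec} reads $\tr\chi(H)-N=\int\eta\,\sn\,\dd\nu$. Here \eqref{dens} holds for every $s$. By \eqref{expA}, $|\E\sn|\lesssim L\eta^{-5/2}$ on $\bD_1$, while $|\eta\,\sn|\lesssim N$ everywhere. Hence
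\[
\PP(\|H\|\ge2+\epsilon)\le\E\big(N-\tr\chi(H)\big)\lesssim L .
\]
So we may multiply $f$ by a cutoff, and assume that it is as in Step 1.

\textit{Step 3: evaluation of $\cE$.} For (i) and (ii), take $q=2$ and $\eta_1=N^{-1+\delta}$. Note that $\int_{-5}^5\omega^{-2}\dd E\lesssim|\log\eta|$ and $|\nu|\{\eta<\eta_1\}\lesssim\eta_1^{s-1}$. If $s>2$, then $\int(\eta\omega)^{-1}\dd|\nu|<\infty$, so $\cE\lesssim L$ for small $\delta$. If $s=2$ and $p=6$, then $I\lesssim\log N$, $J\lesssim1$ and $\cE\lesssim N^{-1+3\delta}$. For a summand in $\mathrm B^s$ supported in $(-2,2)$, the measure can be chosen to live where $\omega\asymp1$. The same bounds then hold with $q=1$, which proves Remark \ref{rem:main} (ii).

For (iii), take $q=1$ and $\eta_1=N^{-2/3-c}$ with $c>0$ small. Since $\omega\ge\eta^{1/2}$, the second term of $\cE$ is bounded by a constant times
\[
\int_0^1\eta^{s-2}\min\big(1,N^{-1}\eta^{-3/2}\big)\dd\eta\lesssim N^{-\frac23(s-1)} .
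\]
The third term obeys the same bound if $\delta\le c(s-1)/2$. Finally,
\[
LIJ\lesssim N^{-1+\frac23(2-s)_++\frac23(\frac32-s)_++c}(\log N)^2 .
\]
At $c=0$ the exponent is strictly less than $-\frac23(s-1)$ for every $1<s<5/2$. So a small $c$ proves (iii).

For (iv), construct the measure for $g$, supported in $|E|<1$. Its density is $O(\eta^n)$ for every $n$. Let $\nu$ be its image under $z\mapsto E_0+\ell z$. Take $\delta\le\varepsilon/2$ and $\eta_1=N^{-1+\delta}$, and put $\omega_0:=(2-|E_0|+\ell)^{1/2}$. The average of $1/\omega$ over $|E-E_0|\le\ell$ is $O(1/\omega_0)$. Thus $I\lesssim1/\ell$, $J\lesssim1/\omega_0$ and $\int(\eta\omega)^{-1}\dd|\nu|\lesssim1/(\ell\omega_0)$. The last term of $\cE$ is $O(N^{-1})$.
\end{proof}

\section{Proof of Proposition \ref{pro:cond}}\label{s:stein}

\subsection{The divergence and its covariance with $W$}
Let $\bD':=\{z\in\bS:\eta\ge\eta_1,\ \eta\omega\ge L\}$. On this set $\omega\ge L^{1/3}$, because $\omega^2\ge\eta$. Define
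\[
\dd\nu_\sa:=-\frac{\one_{\bD'}\,\eta}{\sigma_f(1-m^2)}\,\dd\nu,\qquad D_e:=\re\int Q_e\sa_e\,\dd\nu_\sa .
\]
Using \eqref{expA} on $\bD'$ and \eqref{nsize} off $\bD'$, we get
\begin{equation}\label{T1}
\Big\|W-\sum_eD_e\Big\|_1\lesssim\cE .
\end{equation}
Cauchy's formula on circles of radius $\eta/2$ gives a measure $\nu_\sbb$ on $\bD_2$ such that, for holomorphic $F$,
\[
\int F\,\dd\nu_\sbb=-\frac1{\sigma_f}\int_{\eta\ge\eta_1}\eta F'\,\dd\nu .
\]
Both $\nu_\sa$ and $\nu_\sbb$ have total variation $O(1)$, and
\begin{equation}\label{IJ}
\int\eta^{-1}\dd|\nu_\sa|\lesssim J,\qquad\int\eta^{-1}\dd|\nu_\sbb|\lesssim I .
\end{equation}
On $\Omega$, as a function of $V_e$, the variable $W$ equals $\int\sbb_e\,\dd\nu_\sbb$ plus a constant. So \eqref{expB} gives
\[
\sum_e\cov_e(D_e,W)=\re\iint\mathcal K\,\dd\nu_\sa\,\dd\nu_\sbb+O_1(LIJ).
\]
Since $m'=m^2/(1-m^2)$, formula \eqref{ck} yields
\[
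\frac{\partial_w\mathcal K(z,w)}{1-m(z)^2}=\frac{m_4-1}2c_2(z)c_2(w)+\frac1{2\beta}\sum_{k\ge3}kc_k(z)c_k(w)=O\Big(\frac1{\eta_z\eta_w}\Big).
\]
The integral of this kernel against $\eta_z\eta_w\,\nu(\dd z)\nu(\dd w)$ over $\bS^2$ is $\sigma_f^2$. Also $|\nu|(\bS\setminus\bD')\le\cE$. Hence
\begin{equation}\label{T2}
\Big\|1-\sum_e\cov_e(D_e,W)\Big\|_1\lesssim\cE .
\end{equation}

\subsection{The Stein inequality}
Let $V_e'$ be an independent copy of $V_e$, and let $\E'$ be the expectation over it. Let $D_e'$ and $W_e'$ be the values of $D_e$ and $W$ after $V_e$ is replaced by $V_e'$. Put
\[
\xi_e:=D_e-D_e',\qquad\zeta_e:=W-W_e',\qquad\Gamma_1:=\sum_eQ_e\E'[\xi_e\zeta_e],\qquad\Gamma_2:=\sum_eQ_e\E'\big[|\xi_e|\zeta_e\big].
\]
By exchangeability, $\E_e\E'[\xi_e\zeta_e]=2\cov_e(D_e,W)$ and $\E_e\E'[|\xi_e|\zeta_e]=0$.

We recall the argument of \cite{SZ,Zh}. Fix $x$, and let $\phi$ be the bounded solution of
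\[
\phi'(y)-y\phi(y)=\one(y\le x)-\Phi(x).
\]
Then $|\phi|\le1$, and $y\phi(y)$ is increasing with values in $[-1,1]$; see \cite[Lemma 2.3]{CGS}. The function $\chi(y):=y\phi(y)+\one(y>x)$ is increasing, and its increments dominate those of $\phi'$ in modulus. Therefore
\[
\big|\phi(W)-\phi(W_e')-\zeta_e\phi'(W)\big|\le\zeta_e\big(\chi(W)-\chi(W_e')\big).
\]
Since $\E_eD_e=0$, exchangeability gives
\[
\Eo[D_e\phi(W)]=\tfrac12\Eo\big[\xi_e(\phi(W)-\phi(W_e'))\big],\qquad \tfrac12\Eo\big[|\xi_e|\zeta_e(\chi(W)-\chi(W_e'))\big]=\Eo\big[|\xi_e|\zeta_e\chi(W)\big].
\]
Inserting these into the Stein equation, we obtain
\begin{equation}\label{stein}
\begin{aligned}
|\PP_{\rm o}(W\le x)-\Phi(x)|\lesssim{}&\Eo\Big|W-\sum_eD_e\Big|+\Eo\Big|1-\sum_e\cov_e(D_e,W)\Big|\\
&+|\Eo\Gamma_1\phi'(W)|+|\Eo\Gamma_2\chi(W)| .
\end{aligned}
\end{equation}
We treat the last two terms together. Let $\psi(y)$ stand for $y$ or $|y|$, let $\Gamma$ be the corresponding sum, and let $\chi_*$ stand for $\phi'$ or $\chi$. The function $\chi_*$ is bounded and has bounded variation, uniformly in $x$.

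By \eqref{ab}, $\xi_e$ and $\zeta_e$ are functions of $V_e$, $V_e'$, the diagonal and the block $R(\cdot)$. Let $\xi_e^\circ$ and $\zeta_e^\circ$ be their values when $R(z)$ is replaced by $m(z)$ times the identity. They are $O(\|V_e\|^2+\|V_e'\|^2)$. For a constant $\Lambda\ge1$, to be chosen later, put
\[
y_e(V_e):=\one(\sqrt Nh_e>\Lambda)\,\E'\big[\psi(\xi_e^\circ)\zeta_e^\circ\big],\qquad Y_e:=Q_e\big(\E'[\psi(\xi_e)\zeta_e]-y_e\big).
\]
Then $\Gamma=\sum_eY_e+\sum_eQ_ey_e$. Given the diagonal, $y_e$ depends on $V_e$ only.

\subsection{The estimate of $\sum_eY_e$}
Since $\E_eY_e=0$, we have $\E Y_eY_{e'}=\E[(Q_{e'}Y_e)(Q_eY_{e'})]$. This gives the Skorokhod-type inequality
\begin{equation}\label{sko}
\E\Big|\sum_eY_e\Big|^2\le\sum_e\E|Y_e|^2+\sum_{e\ne e'}\E|Q_{e'}Y_e|^2 .
\end{equation}
Fix $e$, freeze the values of $V_e$ and $V_e'$, and put $\sh:=\|V_e\|+\|V_e'\|$. We drop the index $e$. For $e'\neq e$, let $\nabla_{e'}X$ be $X$ minus its value at $V_{e'}=0$.

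Both functions in \eqref{ab} are Lipschitz in $R$, with constant $O(\|V_e\|)$. Proposition \ref{pro:LL} and the resolvent identity give $R-m=O_4(\sqrt{L/\eta})$. We combine this with \eqref{dir2} for the matrix $H-V_e$, with \eqref{IJ}, and with Minkowski's inequality. The result is
\begin{equation}\label{xi}
\|\xi-\xi^\circ\|_4\lesssim J\sh\sqrt L,\qquad\sum_{e'}\E_{e'}|\nabla_{e'}\xi|^2\lesssim\frac{J^2\sh^2}N,\qquad\sum_{e'}\E_{e'}|\nabla_{e'}\xi|^4\lesssim\frac{J^4\sh^4L}N,
\end{equation}
where the last two bounds hold pointwise on $\Omega$. The same bounds hold for $\zeta$, with $I$ in place of $J$. In particular $\|\xi\|_4\lesssim J(\sh\sqrt L+\sh^2)$, and similarly for $\zeta$. By H\"older's inequality,
\begin{equation}\label{Y1}
\|\psi(\xi)\zeta-\psi(\xi^\circ)\zeta^\circ\|_2^2\lesssim I^2J^2\big(\sh^4L^2+\sh^6L\big).
\end{equation}

Next let $\xi_0:=\xi-\nabla_{e'}\xi$ and $\zeta_0:=\zeta-\nabla_{e'}\zeta$. These do not depend on $V_{e'}$, and
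\[
|\nabla_{e'}(\psi(\xi)\zeta)|\le|\xi_0||\nabla_{e'}\zeta|+|\zeta_0||\nabla_{e'}\xi|+|\nabla_{e'}\xi||\nabla_{e'}\zeta| .
\]
We square and apply $\E_{e'}$. We then use $|\xi_0|\le|\xi|+|\nabla_{e'}\xi|$, and the same for $\zeta_0$. This gives
\[
\E|Q_{e'}(\psi(\xi)\zeta)|^2\lesssim\E\big[|\xi|^2\,\E_{e'}|\nabla_{e'}\zeta|^2+|\zeta|^2\,\E_{e'}|\nabla_{e'}\xi|^2\big]+\|\nabla_{e'}\xi\|_4^2\|\nabla_{e'}\zeta\|_4^2 .
\]
By \eqref{xi} and $N^{-1}\le L$, the sum of this over $e'$ is also bounded by the right side of \eqref{Y1}.

Now we average over $V_e$ and $V_e'$. By \eqref{mom}, $\E(\sh^4L^2+\sh^6L)\lesssim L^2N^{-2}$. Moreover $|\E'[\psi(\xi^\circ)\zeta^\circ]-y_e|\lesssim\Lambda^4N^{-2}$, and $Q_{e'}y_e=0$. So \eqref{sko} and Jensen's inequality give
\begin{equation}\label{T3}
\Big\|\sum_eY_e\Big\|_2\lesssim LIJ+\Lambda^4N^{-1}.
\end{equation}

\subsection{The estimate of $\sum_eQ_ey_e$}
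In this subsection no implicit constant depends on $\Lambda$. Let $X$ be independent of $H$, with the law of $\sqrt Nh_e$. By exchangeability,
\[
\Eo[\chi_*(W)Q_ey_e]=\Eo\big[y_e(V_e')(\chi_*(W_e')-\chi_*(W))\big].
\]
Since $\chi_*$ has bounded variation, it follows that
\begin{equation}\label{heavy}
\Big|\sum_e\Eo[\chi_*(W)Q_ey_e]\Big|\lesssim\sup_t\sum_e\Eo\big[|y_e(V_e')|\,\one(|W-t|\le|\zeta_e|)\big].
\end{equation}
In each summand we may take $\sqrt N\|V_e'\|=X$. Then $|y_e(V_e')|\lesssim N^{-2}X^4\one(X>\Lambda)$.

Let $\Omega':=\Omega\cap\{\sum_eh_e^4\le m_4+1\}$. The variance of $\sum_eh_e^4$ is at most $N^2\E h_e^8\lesssim L$, so $\PP(\Omega')=1-O(L)$. Put
\[
\bar g_e:=\int\big(|G_{ij}|+|G_{ji}|\big)\dd|\nu_\sbb|,\qquad q_e:=(h_e+N^{-1/2})(\bar g_e+h_e+N^{-1/2}).
\]
We have $|\sbb_e|\lesssim h_e(|R_{ij}|+|R_{ji}|+h_e)$ for every admissible $V_e$, and $R_{ij}=G_{ij}+O(h_e)$. Thus $|\zeta_e|\lesssim X^2q_e$ on $\Omega\cap\{X>\Lambda\}$. The Ward identity gives $\sum_e\bar g_e^2\lesssim NI^2$ on $\Omega$. So on $\Omega'$, by H\"older's inequality,
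\[
\sum_eq_e^{4/3}\le\Big(\sum_e(h_e+N^{-1/2})^4\Big)^{1/3}\Big(\sum_e(\bar g_e+h_e+N^{-1/2})^2\Big)^{2/3}\lesssim N^2\Big(\frac IN\Big)^{4/3}.
\]
Consequently, on $\Omega'$,
\[
\frac1{N^2}\#\{e:CX^2q_e\ge|W-t|\}\lesssim\min\Big(1,\Big(\frac{X^2I}{N|W-t|}\Big)^{4/3}\Big).
\]
As a function of $W$, the right side has total variation $2$ and Lebesgue integral $O(X^2I/N)$. Its expectation given $X$ and the diagonal is therefore $O(X^2I/N+\Delta_{\rm d})$. Since $\E X^6/N\lesssim L$ and $\E X^4\one(X>\Lambda)\lesssim\Lambda^{4-p}$, the right side of \eqref{heavy} is bounded by a constant times
\begin{equation}\label{T4}
LI+\Lambda^{4-p}\Delta_{\rm d}+1-\PP_{\rm o}(\Omega') .
\end{equation}

\subsection{Conclusion}
We insert \eqref{T4} into \eqref{stein} and take the supremum over $x$. We fix $\Lambda$ so large that the coefficient of $\Delta_{\rm d}$ on the right is at most $1/2$, and move this term to the left. Taking expectations and using \eqref{T1}, \eqref{T2} and \eqref{T3}, we get $\E\Delta_{\rm d}\lesssim\cE$. \qed

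\section{Proof of Proposition \ref{pro:exp}}\label{s:exp}

Throughout this section we work on $\Omega$. A tilde indicates evaluation at $w$, and quantities without a tilde are evaluated at $z$. We put $\Xi:=L/(\eta_z\eta_w)$.

\subsection{An averaging rule}
We call a family $(F_i)$ \emph{flat at scale $\eta$, with value $\mathsf f$}, if
\[
|F_i|+|\mathsf f|\lesssim1,\qquad\|F_i-\mathsf f\|_4^2\lesssim L/\eta,\qquad\Big\|\frac1N\sum_iF_i-\mathsf f\Big\|_2\lesssim L/\eta .
\]
Sums and products of flat families are flat at the smaller of the two scales. By \eqref{mom}, $d_i$ and $M_i$ are flat at scale $1$, with values $0$ and $m$. By Proposition \ref{pro:LL}, $G_{ii}$ is flat at scale $\eta_z$, with value $m$.

We call an array $(X_{ij})_{i\ne j}$ \emph{balanced at scale $\eta$, with value $\mathsf x=O(1)$}, if three conditions hold:
\begin{itemize}
\item $\|X_{ij}\|_2\lesssim1/(N\eta)$;
\item every row sum and every column sum is $\mathsf x+O_2(\sqrt L/\eta)$;
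\item $N^{-1}\sums X_{ij}=\mathsf x+O_1(L/\eta)$.
\end{itemize}
This notion is invariant under transposition. Let $T_{ij}:=N^{3/2}\E H_{ij}|H_{ij}|^2=O(1)$ for $i\ne j$, and $T_{ii}:=0$. The following arrays are balanced:
\[
\begin{array}{c|ccccc}
X_{ij}&N^{-1}&|H_{ij}|^2&N^{-1/2}T_{ij}H_{ji}&H_{ij}G_{ji}&N^{-1/2}T_{ij}G_{ji}\\\hline
\text{scale}&1&1&1&\eta_z&\eta_z\\
\text{value}&1&1&0&-m^2&0
\end{array}
\]
For the first three this follows from independence. For the fourth, the $i$-th row sum and the $i$-th column sum both equal $1+(z-d_i)G_{ii}$, which is flat with value $-m^2$. For the fifth, apply the second bound of Proposition \ref{pro:LL} with $B$ equal to $T$, or to a single row or column of $T$. The last two examples hold equally at $w$.

\begin{lem}\label{lem:avg}
If $F,F'$ are flat at scale $\eta$ and $X$ is balanced at scale $\eta'$, then
\[
\frac1N\sums F_iF_j'X_{ij}=\mathsf f\,\mathsf f'\mathsf x+O_1\Big(\frac L{\eta\eta'}\Big).
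\]
\end{lem}

\begin{proof}
Write $F_i=\mathsf f+(F_i-\mathsf f)$, do the same for $F_j'$, and expand. The term without fluctuations is controlled by the third condition on $X$. In the terms with one fluctuation, sum first over the free index, and use the second condition and flatness. The term with two fluctuations is bounded in $L^1$ by $N\cdot(L/\eta)\cdot(N\eta')^{-1}$.
\end{proof}

\subsection{Four sums}
Fix $i\ne j$, and let $R$ be the block for $e=\{i,j\}$. Put
\[
x:=H_{ij},\quad h:=h_e,\quad\Pi:=\det R,\quad r:=|R_{ij}|+|R_{ji}|,\quad t:=\det(1+V_eR)-1=xR_{ji}+\bar xR_{ij}-h^2\Pi .
\]
Inverting a $2\times2$ matrix gives
\begin{equation}\label{exact}
G_{ii}=\frac{R_{ii}}{1+t},\qquad G_{ji}=\frac{R_{ji}-\bar x\Pi}{1+t}.
\end{equation}
Let $g:=|G_{ij}|+|G_{ji}|+h$. Then $g\asymp r+h$, $|t|\lesssim hg$ and $\|g\|_4^2\lesssim1/(N\eta_z)$. From \eqref{exact},
\begin{equation}\label{RG}
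\begin{gathered}
\Pi=G_{ii}G_{jj}+O(g^2),\qquad R_{ji}=G_{ji}+H_{ji}G_{ii}G_{jj}+O(hg^2),\\
R_{ii}R_{jj}=G_{ii}G_{jj}\Big(1+2\big(H_{ij}G_{ji}+H_{ji}G_{ij}+|H_{ij}|^2G_{ii}G_{jj}\big)\Big)+O(h^2g^2).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:sums}
We have
\begin{align}
\frac1N\sums M_iR_{ii}R_{jj}&=\uG\sum_iM_iG_{ii}-m^3-2m^5+O_1(L/\eta_z^2),\label{S1}\\
\frac1N\sums M_iR_{ji}\tilde R_{ij}&=m\sum_{k\ge3}(m\tilde m)^k+O_1(\Xi),\label{S2}\\
\frac1{N^{3/2}}\sums M_i\tilde\Pi\,T_{ij}R_{ji}&=O_1(\Xi),\label{S3}\\
\frac1{N^2}\sums M_i\Pi\tilde\Pi&=m^3\tilde m^2+O_1(\Xi).\label{S4}
\end{align}
The bound \eqref{S3} also holds with $T_{ji}R_{ij}$ in place of $T_{ij}R_{ji}$, and with the tilde moved from $\Pi$ to $R$.
\end{lem}

\begin{proof}
Insert \eqref{RG}. The remainders contribute, in the four sums respectively, at most
\[
N\|h^2g^2\|_1,\qquad N\|hg\tilde g(g+\tilde g)\|_1,\qquad N^{1/2}\|\tilde g^2g+hg^2\|_1,\qquad\|g^2+\tilde g^2\|_1 .
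\]
By H\"older's inequality, these are within the stated errors.

We apply Lemma \ref{lem:avg} to the remaining terms. In each of them, either the array has scale $1$, or it depends on one of $z,w$ and the Green function entries in the flat factors depend on the other. (In \eqref{S1} take $w=z$.) The error is therefore $O_1(\Xi)$. This proves \eqref{S3}, its variants, and \eqref{S4}.

In \eqref{S1}, the leading term is
\[
\frac1N\sums M_iG_{ii}G_{jj}=\uG\sum_iM_iG_{ii}-m^3+O_1(L/\eta_z).
\]
The correction has the value $2m^3(-m^2-m^2+m^2)=-2m^5$.

In \eqref{S2}, the three terms that contain an entry of $H$ have the total value $m(-1-1+1)(m\tilde m)^2$. The remaining term is
\begin{equation}\label{GG}
\frac1N\sum_iM_i\Big(\frac{G_{ii}-\tilde G_{ii}}{z-w}-G_{ii}\tilde G_{ii}\Big).
\end{equation}
Consider the holomorphic function
\begin{equation}\label{U}
U(y):=\frac1N\sum_iM_i(z)G_{ii}(y)-m(z)m(y)=O_2(L/\eta_y),\qquad y\in\bD_2,
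\end{equation}
where the bound follows from flatness. We claim that $(U(z)-U(w))/(z-w)=O_1(\Xi)$. If $|z-w|\le\eta_z/4$, this follows from Cauchy's formula on the circle of radius $\eta_z/2$ around $z$. Otherwise it follows from $|z-w|\gtrsim\max(\eta_z,\eta_w)$. Since $(m-\tilde m)/(z-w)=\sum_{k\ge1}(m\tilde m)^k$, the term \eqref{GG} equals $m\sum_{k\ge2}(m\tilde m)^k+O_1(\Xi)$. This proves \eqref{S2}.
\end{proof}

\subsection{Proof of \eqref{expA}}
By \eqref{exact},
\[
H_{ij}G_{ji}=(xR_{ji}-h^2\Pi)(1-t)+O\big(h^3(r+h)^3\big).
\]
The block $R$ is independent of $x$, and it is symmetric when $\theta=1$. Hence
\[
\E_e[H_{ij}G_{ji}]=-\frac{R_{ii}R_{jj}+\theta R_{ij}R_{ji}}N+\frac{\Pi(2T_{ij}R_{ji}+T_{ji}R_{ij})}{N^{3/2}}-\frac{m_4\Pi^2}{N^2}+O\Big(\frac{r^3}{N^{3/2}}+\frac L{N^2}\Big).
\]
We multiply by $M_i$ and sum over $i\ne j$. Lemma \ref{lem:sums} with $w=z$ gives
\[
\sum_e\E_e\sa_e=-\uG\sum_iM_iG_{ii}+\mathsf c(z)+O_1(L/\eta_z^2).
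\]
On the other hand, $M_i(z-d_i)=-1-mM_i$, so that exactly
\[
\sum_e\sa_e=\sum_iM_i\big(1+(z-d_i)G_{ii}\big)=\sum_i(M_i-m)-Nu-m\sum_iM_iG_{ii}.
\]
We subtract the two identities and use $\sum_iM_iG_{ii}=N(m^2+U(z))$. This yields
\[
\sum_eQ_e\sa_e=\sum_i(M_i-m)-\mathsf c(z)-(1-m^2)Nu+NuU(z)+O_1(L/\eta_z^2).
\]
By Proposition \ref{pro:LL} and \eqref{U}, $NuU(z)=O_1(L/\eta_z^2)$. This proves \eqref{expA}.

\subsection{Proof of \eqref{expB}}
We have
\[
H_{ij}G_{ji}=xR_{ji}-h^2\Pi+O\big(h^2(r+h)^2\big),\qquad\sbb_e(w)=\tilde t+O\big(h^2(\tilde r+h)^2\big).
\]
Increasing functions of $h$ are positively correlated. So the remainders change $\cov_e(H_{ij}G_{ji},\sbb_e(w))$ by at most a constant times
\[
\E_e\big[h^3(r+h)(\tilde r+h)(r+\tilde r+h)\big]\lesssim\frac{r\tilde r(r+\tilde r)}{N^{3/2}}+\frac{r^2+\tilde r^2+L}{N^2}=O_1\Big(\frac\Xi{N^2}\Big).
\]
The covariance of the main terms is
\[
\frac{1+\theta}NR_{ji}\tilde R_{ij}-\frac{\tilde\Pi\,T_{ij}R_{ji}+\Pi(T_{ij}\tilde R_{ji}+T_{ji}\tilde R_{ij})}{N^{3/2}}+\frac{m_4-1+O(L)}{N^2}\,\Pi\tilde\Pi .
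\]
We multiply by $M_i$, sum over $i\ne j$, and apply \eqref{S2}--\eqref{S4}. This gives \eqref{expB}. \qed

\section{The lower bounds -- Proof of Theorem \ref{thm:lower}}\label{s:lower}

In this section $H$ is not truncated. We use that $|\E F(X)-\E F(Z)|\le\|F'\|_{L^1}\Delta(X,Z)$ for smooth $F$.

\subsection{The moments}
We argue through characteristic functions, as is classical for independent sums \cite{Ibr}. Let $f(x)=x^2$ and $\Delta_N:=\Delta(\cZ_{f,0},Z)$. Let $\varphi_o$ and $\varphi_d$ be the characteristic functions of $Y:=|h_o|^2-1$ and of $h_d^2-a_2$. The characteristic function of $\tr H^2-\mu_f$ is
\[
\varphi_N(t)=\varphi_o(2t/N)^{N(N-1)/2}\varphi_d(t/N)^N .
\]
Fix a nonnegative, nonzero $\chi\in C_c^\infty(1,2)$. Its Fourier transform is a Schwartz function, so
\begin{equation}\label{test}
\Big|\int\big(\varphi_N(t)-\ee^{-\sigma_f^2t^2/2}\big)\chi(t)\,\dd t\Big|\lesssim\Delta_N .
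\end{equation}
Since $Y$ is centered and bounded below, for small $\tau>0$ we have
\[
\im\varphi_o(\tau)=-\E(\tau Y-\sin\tau Y)\le-c\,\E\min\big(\tau Y_+,(\tau Y_+)^3\big)+C\tau^3 .
\]
Likewise $\im\varphi_d(\tau)\le C\tau^3$. Also $\im\varphi_o(\tau)=o(\tau^2)$ and $\im\varphi_d(\tau)=o(\tau)$. So uniformly for $t\in[1,2]$, the sum of the arguments of the factors of $\varphi_N(t)$ tends to $0$, and $|\varphi_N(t)|\to\ee^{-\sigma_f^2t^2/2}$. It follows that
\[
\im\varphi_N(t)\le-c\,\ell_N+\frac CN,\qquad\ell_N:=\frac1N\E\min\big(N^2Y_+,Y_+^3\big).
\]
By \eqref{test}, $\ell_N\lesssim\Delta_N+N^{-1}$.

If $\Delta_N=O(N^{-a})$ with $a<1$, then $N^2\PP(Y>N)\le\ell_N\lesssim N^{-a}$. This gives $\E|h_o|^p<\infty$ for $p<4+2a$.

If $\Delta_N=O(N^{-1})$, monotone convergence gives $\E|h_o|^6<\infty$. The first factor of $\varphi_N(t)$ is then $\ee^{-\sigma_f^2t^2/2}+O(N^{-1})$. The real part of \eqref{test} now gives
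\[
\int\big(1-|\varphi_d(t/N)|^N\big)\chi(t)\,\dd t\lesssim N^{-1}.
\]
Since $N(1-|\varphi_d(t/N)|^2)\to0$, the integral $\int N^2(1-|\varphi_d(t/N)|^2)\chi(t)\,\dd t$ is bounded. By Fatou's lemma, the difference of two independent copies of $h_d^2$ has a finite second moment. Hence $\E h_d^4<\infty$, which proves (i).

\subsection{Singularities at the spectral edge}
Let $f_0(x)=x^4$. Then $c_1^{f_0}=0$ and $\sigma_{f_0}>0$, so $\Delta(\cZ_{f_0,0},Z)\lesssim N^{-1}$ by Theorem \ref{thm:main}. Since $f=f_0$ on $[-2,2]$,
\[
\cZ_{f,0}=\cZ_{f_0,0}+\sigma_{f_0}^{-1}\sum_i(\lambda_i-2)_+^{s-1}.
\]
By \cite[Theorem 1.2]{LY}, $N^{2/3}(\lambda_1-2)$ converges to the Tracy--Widom law for every matrix in Definition \ref{def:W}. Thus there are $c,C>0$ such that, with probability at least $c$, both $\lambda_1\ge2+N^{-2/3}$ and $|\cZ_{f_0,0}|\le C$. As $\arctan$ is increasing,
\[
\E\arctan\cZ_{f,0}-\E\arctan\cZ_{f_0,0}\gtrsim N^{-\frac23(s-1)} .
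\]
Since $\frac23(s-1)<1$, this proves (ii).

\subsection{The endpoint $\mathrm H^2$}
Let $H$ be the GUE. Then $\mu_f=N\int f\rho_{sc}$ and $\sigma_{f,0}\geq\sigma_f$. Put $\mathcal N(f):=\tr f(H)-N\int f\rho_{sc}$. We use two classical facts. First, the variables $\mathcal N(x^k)$ converge jointly, with all moments, to a centered Gaussian family, and the limiting variance of $\mathcal N(f)$ is $\sigma_{f,0}^2$ \cite{Joh,AGZ}. Second, by the Harer--Zagier formula \cite{HZ}, $N\E\mathcal N(x^{2k})\to\frac{k(k-1)}{12}\binom{2k}k$. By linearity, for every polynomial $f$,
\[
N\E\mathcal N(f)\to\mathfrak b(f):=\frac1{24\pi}\int_{-2}^2f''(x)\frac{x^2-2}{\sqrt{4-x^2}}\,\dd x .
\]

We claim that for polynomials with $\sigma_f>0$,
\begin{equation}\label{bias}
\liminf_NN\Delta(\cZ_{f,0},Z)\ge\Phi'(1)\,|\mathfrak b(f)|/\sigma_{f,0}.
\end{equation}
Normalize $\sigma_{f,0}=1$ and put $X:=\mathcal N(f)$. Write $g[x,y]:=(g(x)-g(y))/(x-y)$. By induction on the degree, there is a polynomial $g$ such that $xg(x)-2\int g[x,y]\rho_{sc}(y)\,\dd y$ equals $f(x)$ up to a constant. Gaussian integration by parts in $\E[\tr(Hg(H))\phi(X)]$ gives the loop equation
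\[
\E[X\phi(X)]-\Big(\int gf'\rho_{sc}\Big)\E\phi'(X)=\frac1N\E\big[\mathcal N^{\otimes2}(g[\cdot,\cdot])\,\phi(X)+\mathcal N(gf')\,\phi'(X)\big].
\]
The choice $\phi(y)=y$ shows that $\int gf'\rho_{sc}=1$. Now let $\phi$ and $\phi'$ be bounded and almost everywhere continuous. We pass to the Gaussian limit on the right and condition on the limit $Z$ of $X$. This gives
\[
N\E[X\phi(X)-\phi'(X)]\to b_0\E\phi(Z)+b_1\E[(Z^2-1)\phi(Z)],
\]
where $b_0,b_1$ do not depend on $\phi$. The choice $\phi=1$ shows that $b_0=\mathfrak b(f)$. For the Stein solution at the point $x$, integration by parts gives $\E\phi(Z)=\Phi'(x)$ and $\E[(Z^2-1)\phi(Z)]=\frac13(x^2-1)\Phi'(x)$. Taking $x=1$ proves \eqref{bias}.

Consider the open set $\mathcal O:=\{f\in\mathrm H^2[-3,3]:\sigma_f>0\}$, with $f$ extended by zero outside $[-3,3]$. As $\PP(\|H\|>3)$ is exponentially small, \eqref{bias} holds for the polynomials in $\mathcal O$. For each $N$, the map $f\mapsto\Delta(\cZ_{f,0},Z)$ is lower semicontinuous on $\mathcal O$.

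Suppose that $\sup_NN\Delta(\cZ_{f,0},Z)$ were finite for every $f\in\mathcal O$. By Baire's theorem it would be bounded on some ball. By \eqref{bias}, $\mathfrak b$ would be bounded on the polynomials in this ball, and hence continuous in the $\mathrm H^2$ norm. This is impossible, because $(x^2-2)/\sqrt{4-x^2}$ is not in $L^2(-2,2)$. This proves (iii). \qed

\appendix

\section{Proof of Lemma \ref{lem:Omega}}\label{app:A}

We treat the few large entries as a perturbation of finite rank, as in \cite{LY}. For the rest we use the standard argument for the weak local law \cite{EKYY}. We include it because we need both symmetry classes and an arbitrary $a_2$.

Let $G^{(i)}$ be the Green function of the minor without the $i$-th row and column. For $j,k,l\ne i$, the Schur complement formula gives
\begin{equation}\label{schur}
G_{ij}=-G_{ii}\sum_{k\ne i}H_{ik}G^{(i)}_{kj},\qquad\frac1{G_{ii}}=d_i-z-\frac1N\tr G^{(i)}-Z_i,\qquad G^{(i)}_{kl}=G_{kl}-\frac{G_{ki}G_{il}}{G_{ii}},
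\end{equation}
where $Z_i:=\sum_{k,l\ne i}(H_{ik}H_{li}-N^{-1}\delta_{kl})G^{(i)}_{kl}$. By interlacing, $|\tr G-\tr G^{(i)}|\lesssim1/\eta$. We also set
\begin{equation}\label{P}
v:=\uG+z+m,\qquad P:=1+z\uG+\uG^2=uv,\qquad\text{so that}\quad|v-u|\asymp\omega .
\end{equation}

\textit{Step 1.} Let $\tau:=(p-4)/24$. Apply Lemma \ref{lem:trunc} once more to each entry, with $\varrho=N^{1/2-\tau}$. We obtain a matrix $H'$ whose entries are bounded by $N^{-\tau}$ and have the same first two moments. The expected number of modified entries is $O(LN^{6\tau})=O(N^{-6\tau})$. By independence, there is $n=n(D,p)$ such that at most $n$ of the $V_e$ are modified, with probability $1-N^{-D-1}$. By Bernstein's inequality, $\max_i\sum_j|H'_{ij}|^2\le2$ with probability $1-N^{-D-1}$.

\textit{Step 2.} In this step all quantities refer to $H'$. Fix $r\ge4$. For variables $b_k$ independent of the $i$-th row, Rosenthal's inequality gives
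\[
\Big\|\sum_{k\ne i}H'_{ik}b_k\Big\|_{L^r}\lesssim\Big\|\Big(\frac1N\sum_k|b_k|^2\Big)^{1/2}\Big\|_{L^r}+N^{-\tau/2}\max_k\|b_k\|_{L^r}.
\]
Condition on a minor for which the entries of $G^{(i)}$ are bounded. Then $N^{-1}\sum_k|G^{(i)}_{kj}|^2\lesssim N^{-\delta}$ by the Ward identity. So $\sum_kH'_{ik}G^{(i)}_{kj}$ is $O(N^{-\delta/2}+N^{-\tau/2})$ in $L^r$. The same bound holds for $Z_i$. For its diagonal part use Rosenthal's inequality. For its off-diagonal part, decouple and apply the above bound twice.

The entries of $G$ and $G^{(i)}$ are bounded whenever $\eta=1$ or $\max_{i,j}|G_{ij}-m\delta_{ij}|\le2\cdot10^{-2}$. We take $r$ large and use a fine net of $\bD_4$. This gives $c>0$ such that the following holds with probability $1-N^{-D-1}$. At every $z\in\bD_4$ where $\eta=1$ or $\max_{i,j}|G_{ij}-m\delta_{ij}|\le10^{-2}$, we have
\[
\max_{i\ne j}|G_{ij}|+\max_i|1+(z+\uG)G_{ii}|\le N^{-c}.
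\]
This implies $G_{ii}=\uG+O(N^{-c})$ and $|uv|\le N^{-c}$.

At $\eta=1$ we have $|v|\ge1$, so $|u|\le N^{-c}$. Now decrease $\eta$ with $E$ fixed. As long as $\omega\ge N^{-c/3}$, continuity and \eqref{P} force $|u|\lesssim N^{-2c/3}$. After that, $|u|\le\min(|u|,|v|)+C\omega\lesssim N^{-c/3}$. So the a priori bound persists, and $\max_{i,j}|G_{ij}-m\delta_{ij}|\lesssim N^{-c/3}$ on all of $\bD_4$.

\textit{Step 3.} The matrices $H$ and $H'$ differ in at most $2n$ entries, each by at most $2\epsilon_0$. If $n\epsilon_0$ is small, the resolvent identity shows that the entries of their Green functions differ by $O(n\epsilon_0)$. By interlacing, the normalized traces differ by $O(nN^{-\delta})$. The squared row norms grow by at most $n\epsilon_0^2$. The lemma follows. \qed

\section{Proof of Proposition \ref{pro:LL}}\label{app:B}

We use recursive moment estimates in the spirit of \cite{LSch,HKR}. By conjugation we may assume $\im z>0$. In this appendix, sums over $e$ include the loops.

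\subsection{An identity}
Let $B$ be deterministic, $K:=GB$ and $Y_e:=Q_e\tr V_eK$. We claim that on $\Omega$, for $z\in\bD_4$,
\begin{equation}\label{id}
\tr B+(z+\uG)\tr K=\sum_eY_e-\frac\theta N\tr GK+O\Big(\frac{\|K\|\HS}{\sqrt N}+\frac1N\sum_i|K_{ii}|\,\|G\mathbf e_i\|\Big).
\end{equation}
Here $\mathbf e_i$ are the coordinate vectors, and $\|G\mathbf e_i\|\ge|G_{ii}|\gtrsim1$. In particular, the last two terms of \eqref{id} are $O(N^{-1}\|G\|\HS\|K\|\HS)$.

Indeed, $\tr B+z\tr K=\sum_e\tr V_eK$, so we must compute $\sum_e\E_e\tr V_eK$. A loop contributes $O(|K_{ii}|/N)$. For a bond, let $K^e:=[G^eB]$, and let $r,g,h$ be as in Section \ref{s:exp}. We expand $[K]=(1+RV_e)^{-1}K^e$ to second order. The off-diagonal entries of $(RV_e)^2$ are $O(h^2r)$, so
\[
\E_e[H_{ij}K_{ji}]=-\frac{R_{jj}K^e_{ii}+\theta R_{ji}K^e_{ji}}N+O\Big(\frac{|K^e_{ji}|+r\|K^e\|}{N^{3/2}}+\frac{\|K^e\|}{N^2}\Big).
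\]
By \eqref{block} and \eqref{exact},
\begin{gather*}
K^e_{ji}=K_{ji}+O(h\|[K]\|),\qquad K^e_{ii}=K_{ii}+O(hg|K_{ii}|+h|K_{ji}|),\\
R_{jj}=G_{jj}+O(hg),\qquad R_{ji}=G_{ji}+O(h).
\end{gather*}
Therefore $\E_e[H_{ij}K_{ji}]=-N^{-1}(G_{jj}K_{ii}+\theta G_{ji}K_{ji})$, up to an error bounded by a constant times
\[
\frac{h+N^{-1/2}}N\Big(|K_{ij}|+|K_{ji}|+(g+N^{-1/2})\big(|K_{ii}|+|K_{jj}|\big)\Big).
\]
We sum over $i\ne j$, using the Cauchy--Schwarz inequality and the bound on the row norms of $H$. Adding the terms with $i=j$ to the main sum costs $O(N^{-1}\sum_i|K_{ii}|)$. This proves \eqref{id}.

\subsection{The estimate of $u$}
Let $P,v$ be as in \eqref{P}, and put
\[
\Upsilon:=\frac1{N\eta}\Big(|z+2\uG|+\frac1{N\eta}\Big).
\]
By the Ward identity, $N^{-2}\|G\|\HS^2=\im\uG/(N\eta)\le\Upsilon$. So \eqref{id} with $B=1$ gives $P=N^{-1}\sum_eY_e+O(\Upsilon)$.

Let $P^e$ be the value of $P$ at $V_e=0$. Let $\hat P$ and $\hat G$ correspond to any admissible value of $V_e$. By interlacing,
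\[
|\hat P-P^e|\lesssim\eta\Upsilon\,|\tr(\hat G-G^e)|\lesssim\Upsilon .
\]
Let $F(P):=\bar P|P|^{k_0-2}$. Since $\E_eY_e=0$, we have $\E_e[Y_eF(P)]=\E_e[Y_e(F(P)-F(P^e))]$. By the Cauchy--Schwarz inequality and \eqref{dir},
\[
\frac1N\sum_e\big|\E_e[Y_eF(P)]\big|\lesssim(|P|+\Upsilon)^{k_0-2}\,\eta\Upsilon\,\frac{\|G\|\HS\|G^2\|\HS}{N^2}\le(|P|+\Upsilon)^{k_0-2}\,\Upsilon^2 .
\]
Hence $\E|P|^{k_0}\lesssim\E[\Upsilon(|P|+\Upsilon)^{k_0-1}]$, and so $\|P\|_{k_0}\lesssim\|\Upsilon\|_{k_0}$. Since $(z+2\uG)^2=z^2-4+4P$, we have $|z+2\uG|\lesssim\omega+|P|^{1/2}$. We conclude that
\[
\|P\|_{k_0}\lesssim\frac1{N\eta}\Big(\omega+\frac1{N\eta}\Big),\qquad z\in\bD_4 .
\]

Now $|\im u|\le\min(|u|,|v|)$ and $\max(|u|,|v|)\gtrsim\omega$. Thus $|\im u|\lesssim\min(|P|/\omega,|P|^{1/2})$, which gives $\|\im u\|_{k_0}\lesssim1/(N\eta)$ on $\bD_4$. The derivative of a holomorphic function is controlled by its imaginary part on a surrounding circle. Hence $\|u'\|_{k_0}\lesssim1/(N\eta^2)$ on $\bD_2$. At $\eta=1/2$ we have $|u|\le2|P|$. Integrating $u'$ downwards from there proves the first bound.

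\subsection{The estimate of $\tr B(G-m)$}
Let $\bx$ be a deterministic unit vector, and $\Theta:=\sup_{z\in\bD_4}\E|\im G_{\bx\bx}|$. Take $B=\bx\bx^*$ in \eqref{id}. Then $\|K\|\HS=\|G\bx\|$, $\sum_i|K_{ii}|\le\|G\bx\|$ and $|\tr GK|\le\|G\bx\|^2$. Also $\|G\mathbf e_i\|\lesssim\sqrt N$. We take expectations, and use $z+\uG=u-1/m$ and the Ward identity. This gives
\[
|\E G_{\bx\bx}-m|\lesssim N^{-c}\,\E|G_{\bx\bx}|+\frac\Theta{N\eta}+\Big(\frac\Theta{N\eta}\Big)^{1/2}.
\]
Integrating the bound $|\partial_zG_{\bx\bx}|\le\im G_{\bx\bx}/\eta$ downwards from $\eta=1$ gives $\E|G_{\bx\bx}|\lesssim1+\Theta\log N$. Hence $\Theta\lesssim1+o(1)\Theta$, that is, $\Theta\lesssim1$. Applying this to the columns of a general matrix $B$, we get
\begin{equation}\label{GB}
\E\|GB\|\HS^2\lesssim\|B\|\HS^2/\eta .
\end{equation}

Let $\|B\|\HS=1$ and $X:=\tr B(G-m)$. The left side of \eqref{id} equals $(u-1/m)X+mu\tr B$. We have $\|u\tr B\|_2\lesssim1/(\sqrt N\eta)$. By \eqref{GB} and $\|G\|\HS^2\lesssim N/\eta$, the last two terms of \eqref{id} are $O_2(1/(\sqrt N\eta))$. As in the previous subsection, \eqref{dir} gives
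\[
\Big|\sum_e\E[Y_e\bar X]\Big|\lesssim\frac1N\E\big[\|GB\|\HS\|GBG\|\HS\big]\le\frac{\E\|GB\|\HS^2}{N\eta}\lesssim\frac1{N\eta^2}.
\]
We multiply \eqref{id} by $\bar X$, take expectations and use $|u|\le N^{-c}$. This yields
\[
\|X\|_2^2\lesssim\frac{\|X\|_2}{\sqrt N\eta}+\frac1{N\eta^2},
\]
which is the second bound.

\subsection{The estimate of the entries}
On $\Omega$ the entries of $G^{(i)}$ are bounded, by \eqref{schur}. So the Ward identity gives $\sum_k|G^{(i)}_{kj}|^2\lesssim1/\eta$. We condition on the minor and use that $\sqrt NH_{ik}$ has a bounded fourth moment. The first formula in \eqref{schur} then gives $\|G_{ij}\|_4^2\lesssim1/(N\eta)$.

In the same way, the off-diagonal part of $Z_i$ is $O_4((N\eta)^{-1/2})$. The fourth moment of its diagonal part is bounded by a constant times $N^{-2}+N\E h_e^8\lesssim L^2$. Finally, the second formula in \eqref{schur} gives
\[
|G_{ii}-m|\lesssim|d_i|+|u|+|Z_i|+\frac1{N\eta}.
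\]
Together with \eqref{mom} and the bound on $u$, this proves $\|G_{ii}-m\|_4^2\lesssim L/\eta$. \qed

\end{document}
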